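\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\title{Antipodal geodesics, color changes, and the conjectures of Leader and Long}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leader and Long conjectured that every red--blue coloring of the edges of a
hypercube admits a shortest path between two antipodal vertices that changes
color at most once. They also conjectured that if antipodal edges have different
colors, then some such path is monochromatic. The second statement is the
geodesic form of Norine's conjecture, whose original form was recently proved by
Wu and Yang.

We show that both conjectures are false in all sufficiently large dimensions.
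They even fail by a linear margin. For some $\varepsilon>0$ and all large $n$ the
$n$-cube has an antipodal coloring in which, among the paths with at most one
color change, every geodesic has length at most $(1-\varepsilon)n$ and every path
joining antipodal vertices has length at least $(1+\varepsilon)n$. The
construction is combinatorial and uses Ramsey's theorem.
\end{abstract}

\section{Introduction}

The {\em cube} $Q_n$ is the graph on $\{0,1\}^n$ in which two vertices are
adjacent if they differ in one coordinate. The {\em antipode} $\bar x$ of a
vertex $x$ differs from $x$ in every coordinate. A path is a {\em geodesic} if it
changes each coordinate at most once, and it is {\em antipodal} if its ends are
antipodes of each other. By a coloring we always mean a coloring of the edges
with red and blue.

\begin{defi}
A coloring of $Q_n$ is {\em antipodal} if the edges $xy$ and $\bar x\bar y$ have
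different colors for every edge $xy$.
\end{defi}

Norine \cite{Nor} conjectured in 2008 that every antipodal coloring of $Q_n$,
$n\ge2$, contains a monochromatic antipodal path. Feder and Subi \cite{FS}
proposed the stronger statement that an arbitrary coloring contains an antipodal
path with at most one color change. Leader and Long \cite{LL} proved that every
coloring contains a monochromatic geodesic of length $\lceil n/2\rceil$, and this
led them to the geodesic versions of both problems.

\medskip\noindent
{\bf Conjecture A} (\cite{LL}). {\em Every antipodal coloring of $Q_n$, $n\ge2$,
contains a monochromatic antipodal geodesic.}

\medskip\noindent
{\bf Conjecture B} (\cite{LL}). {\em Every coloring of $Q_n$ contains an
antipodal geodesic that changes color at most once.}

\medskip
They also showed that A holds for all $n$ if and only if B does.

The known results pointed towards a positive answer. Conjecture A was proved for
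$n\le5$ by Feder and Subi \cite{FS} and for $n=6$ by West and Wise \cite{WW}. It
was verified with SAT solvers for $n=7$ by Frankston and Scheinerman \cite{FrS}
and for $n=8$ by Kirchweger, Peitl, Subercaseaux, and Szeider \cite{KPSS}, whose
result also gives Conjecture B for $n=7$. In general, the number of color changes
that suffices on some antipodal geodesic was lowered to $(3/8+o(1))n$ by
Dvo\v{r}\'ak \cite{Dv}, to $(5/16+o(1))n$ in \cite{KPSS}, and to
$(\pi/2+o(1))\sqrt n$ by Hollom \cite{Hol}.

Norine's conjecture itself was proved in 2026 by Wu and Yang \cite{WY}, using a
Borsuk--Ulam type argument for chain complexes. Djaljapayan \cite{Dj} gave a
shorter proof. Both proofs work with the monochromatic components and do not
control the length of the path, and Conjectures A and B are listed as open in
\cite{WY}. In this paper we disprove them. In particular, the path in the theorem
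of Wu and Yang cannot always be chosen to be a geodesic.

\section{Results}\label{sect:results}

Our main result is the following.

\begin{thm}\label{thm:B}
For every sufficiently large $n$ there is a coloring of $Q_n$ in which every
antipodal geodesic changes color at least twice.
\end{thm}

The reduction of Leader and Long turns this into a counterexample to
Conjecture~A.

\begin{thm}\label{thm:A}
For every sufficiently large $n$ there is an antipodal coloring of $Q_n$ with no
monochromatic antipodal geodesic.
\end{thm}

Taking products we find that the conjectures do not hold even asymptotically.

\begin{thm}\label{thm:eps}
There is an $\varepsilon>0$ such that for every sufficiently large $n$ some
antipodal coloring of $Q_n$ has the following properties.
\begin{description}
\item[(i)] Every geodesic with at most one color change has length at most
$(1-\varepsilon)n$.
\item[(ii)] Every antipodal path with at most one color change has length at
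least $(1+\varepsilon)n$.
\end{description}
\end{thm}

To describe the proof, it is convenient to view an antipodal geodesic from the
vertex where it changes color.

\begin{defi}
A {\em hinge} in a cube is a pair $P=(R,B)$ of geodesics with a common first
vertex, the {\em apex}, such that every coordinate is changed by exactly one of
them. We call $R$ the {\em red arm} and $B$ the {\em blue arm}. Their last
vertices are the {\em red end} and the {\em blue end}. In a colored cube a hinge
is {\em proper} if all edges of $R$ are red and all edges of $B$ are blue.
\end{defi}

An arm may consist of the apex alone. The two arms meet only in the apex, and
together they form an antipodal geodesic. So Theorem~\ref{thm:B} asks for a
coloring without a proper hinge.

A product $X\times Y$ of cubes is a cube, and each of its edges is an $X$-edge or
a $Y$-edge according to the factor in which it moves.

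\begin{defi}
An {\em extension} of a cube $X$ is a cube $X\times Y$ together with a coloring
of its $Y$-edges. A hinge in $X\times Y$ is {\em admissible} if the $Y$-edges of
its red arm are red and the $Y$-edges of its blue arm are blue.
\end{defi}

The heart of the proof is that a suitable extension almost determines the apex
of an admissible hinge from any one of its vertices, and does so consistently
along geodesics.

\begin{thm}\label{thm:apex}
There is a constant $r$ such that every cube $Z$ has an extension $Z\times Y$
with the following property. For every geodesic $\Gamma$ of $Z\times Y$, the
apexes of the admissible hinges meeting $\Gamma$ have at most $r$ different
$Z$-components.
\end{thm}

Here $r$ does not depend on $Z$. We can therefore take $Z$ very large compared to
$r$, and color the $Z$-edges so as to exclude each of the few possible apexes.
This step is prepared in Section~\ref{sect:lists}. There we also prove the next
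statement, which is needed for Theorem~\ref{thm:apex}. A sequence of colorings
is {\em increasing} if an edge that is red in one of them is red in all later
ones.

\begin{thm}\label{thm:incr}
There is a cube $G$ with an increasing sequence $c_1,\dots,c_{25}$ of colorings
such that no vertex of $G$ is the blue end of a proper hinge in each of the $25$
colorings.
\end{thm}

Theorem~\ref{thm:apex} is proved in Section~\ref{sect:ext}, and
Theorems~\ref{thm:B}--\ref{thm:eps} are deduced in Section~\ref{sect:counter}.
Ramsey's theorem is the only result we use without proof.

\section{Colorings from short lists}\label{sect:lists}

\subsection{Preliminaries}

We write $d$ for the distance in a cube. In intersections, paths stand for their
vertex sets. The arms of a hinge are always ordered from the apex to the end.
When projecting a path to a factor of a product we delete consecutive
repetitions. Then geodesics project to geodesics and hinges project to hinges,
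arm by arm. We use two simple properties of geodesics.

\begin{description}
\item[(G1)] If $z$ lies strictly between $x$ and $y$ on some geodesic, then no
geodesic starting at $z$ contains both $x$ and $y$.
\item[(G2)] Suppose the terms of a sequence occur in this order, repetitions
allowed, on a geodesic of $Q_m$. If the sequence is cut into $m+1$ consecutive
blocks, then it is constant on one of the blocks.
\end{description}

For (G1), note that the sets of coordinates in which $x$ and $y$ differ from $z$
are non-empty and disjoint, while along a geodesic starting at $z$ these sets are
nested. Property (G2) holds because the geodesic has at most $m$ edges.

A {\em sweep} of $Q_m$ is a sequence of length $(m+1)2^m$ consisting of $m+1$
blocks, each of which lists all vertices of $Q_m$. By (G2), a sequence of this
length that runs along a geodesic agrees with the sweep in at least one position.
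Throughout the paper we put
$$W=Q_{12},\qquad N=13\cdot2^{12},$$
and we fix a sweep $b_1,\dots,b_N$ of $W$.

For a vertex $b$ of a cube let $\lambda_b$ be the usual {\em layer coloring}
(see, e.g., \cite{Hol}). In it, an edge whose ends are at distances $h$ and $h+1$
from $b$ is red if $h$ is even and blue if $h$ is odd. Along a path that is
monochromatic in $\lambda_b$, the values of $d(\cdot,b)$ differ from each other
by at most $1$.

\begin{lem}\label{lem:layer}
\begin{description}
\item[(i)] In the coloring $\lambda_b$ of $Q_2$, the vertex $b$ is neither the
apex nor the blue end of a proper hinge.
\item[(ii)] In the coloring $\lambda_b$ of $W$, no proper hinge contains $b$.
\end{description}
\end{lem}

\proof
(i) No blue edge is incident to $b$. So in both cases the blue arm consists of
$b$ alone, and the red arm goes from $b$ to $\bar b$. But no red edge is incident
to $\bar b$.

(ii) If a proper hinge contains $b$, then all its vertices are within distance
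$2$ of $b$. But the distances of its two ends from $b$ add up to $12$.
\qed

\subsection{Suitable orders}

The next lemma lets us color the edges of a factor $Z$ as if we knew a certain
vertex of $Z$, when we only know a short list containing it. It rests on the
existence of very small suitable families of linear orders, which is due to
Hajnal and Spencer, see \cite{Sp}. We include the short argument. For
$z\in(Q_2)^M$ we write $z^j$ for the component of $z$ in the $j$th square.

\begin{lem}\label{lem:list}
For every $r$ there is a cube $Z=(Q_2)^M$ with the following property. Let $Y$ be
a cube and let a list $L(v)\subseteq V(Z)$ be given for every vertex $v$ of
$Z\times Y$. Assume that the union of the lists along any geodesic has at most
$r$ elements. Then the $Z$-edges can be colored so that the following holds. If
$\Gamma$ is an antipodal geodesic and $z\in L(v)$ for every $v\in\Gamma$, then
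for some $j$ both edges of $\Gamma$ in the $j$th square have the same colors as
their projections have in $\lambda_{z^j}$.
\end{lem}

\proof
Choose $\sigma_1,\dots,\sigma_M\in\{0,1\}^{2M}$ independently and uniformly. The
probability that some prescription of at most $r$ coordinates is matched by no
$\sigma_j$ is at most $(4M+1)^r(1-2^{-r})^M$. This is less than $1$ for large
$M$, so we can fix $M$ and the $\sigma_j$ so that every such prescription is
matched. Let $<_j$ order the vertices $z$ of $Z$ by the lexicographic order of
$z+\sigma_j \pmod 2$.

Let $z\in A\subseteq V(Z)$ with $|A|\le r$. For each other member of $A$ mark the
first coordinate in which it differs from $z$. Some $\sigma_j$ agrees with $z$ in
all marked coordinates, and then $z$ is the $<_j$-smallest element of $A$.

Now consider an edge $vv'$ of $Z\times Y$ that moves in the $j$th square. If
$L(v)\cup L(v')$ is empty, color it arbitrarily. Otherwise let $w$ be the
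$<_j$-smallest element of this set, and give $vv'$ the color of its projection in
$\lambda_{w^j}$. Given $\Gamma$ and $z$ as in the statement, let $A$ be the union
of the lists along $\Gamma$, and choose $j$ so that $z$ is $<_j$-smallest in $A$.
Then $w=z$ for both edges of $\Gamma$ in the $j$th square.
\qed

\subsection{Increasing sequences of colorings}

We prove Theorem~\ref{thm:incr} by producing lists to which
Lemma~\ref{lem:list} applies.

\begin{lem}\label{lem:twelve}
For every cube $Z$ there are a cube $Y$ and an increasing sequence
$a_1,\dots,a_{12}$ of colorings of $Z\times Y$, with all $Z$-edges blue in each
of them, such that the following holds. For $x\in V(Y)$ let $\Lambda(x)$ be the
set of those $z\in V(Z)$ for which $(z,x)$ is the blue end of a proper hinge in
each of $a_1,\dots,a_{12}$. Then the union of the sets $\Lambda(x)$ along any
geodesic of $Y$ has fewer than $3^{11}$ elements.
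\end{lem}

\proof
Let $Y$ be a product of squares, one for each sequence
$(\rho_1,p_1,\dots,\rho_{12},p_{12})$ in which the $\rho_i$ are antipodal
geodesics of $Z$ and the $p_i$ are vertices of $Q_2$. Consider an edge of
$Z\times Y$ that has $Z$-component $z$ and moves in the square of this sequence.
It is red in $a_k$ if and only if, for some $i\le k$, we have $z\in\rho_i$ and
the projection of the edge to the square is incident to $p_i$. All $Z$-edges are
blue. This sequence of colorings is increasing.

Suppose the conclusion fails for a geodesic $\Gamma$ of $Y$. Then there are a set
$A_1$ of $3^{11}$ vertices of $Z$ and, for each $z\in A_1$, a vertex
$x(z)\in\Gamma$ with $\bar z\in\Lambda(x(z))$. For $z\in A_1$ and $1\le k\le12$
fix a hinge $P_k(z)$ with blue end $(\bar z,x(z))$ that is proper in $a_k$. As
the $Z$-edges are blue, the red arm of $P_k(z)$ has constant $Z$-component $z$,
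and its blue arm projects to an antipodal geodesic $\rho_k(z)$ of $Z$ starting at
$z$.

We select $z_1,\dots,z_{12}\in A_1$ such that
\begin{equation}\label{eq:avoid}
z_k\notin\rho_i(z_i)\quad\mbox{whenever }i<k.
\end{equation}
Suppose that $k\le11$ and we have a set $A_k\subseteq A_1$ of size
$3s=3^{12-k}$. We claim that $\rho_k(z)$ misses at least $s$ elements of $A_k$
for some $z\in A_k$. Try any $z$. If it fails, then $\rho_k(z)$ contains at least
$2s+1$ elements of $A_k$, and one of them, $z'$, has at least $s$ of them on
either side. By (G1), $\rho_k(z')$ misses all those on one of the two sides. This
proves the claim. Let $z_k$ be a vertex as in the claim, and let
$A_{k+1}\subseteq A_k$ consist of $s$ vertices missed by $\rho_k(z_k)$. Finally,
let $z_{12}$ be the only element of $A_{12}$.

Arrange the twelve indices $k$ in the order in which the vertices $x(z_k)$ occur
on $\Gamma$, breaking ties arbitrarily. Choose $p_1,\dots,p_{12}$ so that in this
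arrangement they form a sweep of $Q_2$. Let $S$ be the square belonging to
$(\rho_1(z_1),p_1,\dots,\rho_{12}(z_{12}),p_{12})$. By (G2) there is a $k$ for
which the $S$-component of $x(z_k)$ is $p_k$.

Consider $P_k(z_k)$. The $S$-edges of its red arm lie over $z_k$ and are red in
$a_k$. By (\ref{eq:avoid}) their projections are incident to $p_k$. The $S$-edges
of its blue arm lie over $\rho_k(z_k)$ and are blue in $a_k$, so their
projections are not incident to $p_k$. Hence $P_k(z_k)$ projects to a hinge of
$S$ that is proper in $\lambda_{p_k}$ and has blue end $p_k$. This contradicts
Lemma~\ref{lem:layer}(i).
\qed

\noindent{\bf Proof of Theorem~\ref{thm:incr}.}
Take $Z$ from Lemma~\ref{lem:list} with $r=2\cdot3^{11}$. Then take $Y$, the
colorings $a_k$, and $\Lambda$ from Lemma~\ref{lem:twelve}. Let
$G=Y_1\times Z\times Y_2$, where $Y_1$ and $Y_2$ are copies of $Y$. The lists
$$L(x_1,z,x_2)=\Lambda(x_1)\cup\{\bar w:w\in\Lambda(x_2)\}$$
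satisfy the assumption of Lemma~\ref{lem:list}. Define the colorings as follows.
\begin{itemize}
\item In $c_k$, $1\le k\le12$, the $Y_2$-edges are blue. Every other edge has the
color of its projection to $Z\times Y_1$ in $a_k$.
\item In $c_{13}$ the $Y_1$-edges are red, the $Y_2$-edges are blue, and the
$Z$-edges are colored by Lemma~\ref{lem:list} for the lists $L$.
\item In $c_{26-k}$, $1\le k\le12$, the $Y_1$-edges are red. Every other edge has
the color opposite to that of its projection to $Z\times Y_2$ in $a_k$.
\end{itemize}
The $Z$-edges are blue in the first twelve colorings and red in the last twelve,
so the sequence is increasing.

Suppose that $(x_1,z,x_2)$ is the blue end of a proper hinge in all $25$
colorings. The red end of these hinges is $(\bar x_1,\bar z,\bar x_2)$.
Projecting the first twelve hinges to $Z\times Y_1$ shows $z\in\Lambda(x_1)$.
Projecting the last twelve to $Z\times Y_2$ and exchanging their arms shows
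$\bar z\in\Lambda(\bar x_2)$.

Let $P$ be the hinge belonging to $c_{13}$. Its blue arm has no $Y_1$-edge, so
the $Y_1$-component on this arm is $x_1$. Its red arm has no $Y_2$-edge, so the
$Y_2$-component on that arm is $\bar x_2$. Thus $z\in L(v)$ for every vertex $v$
of $P$. By Lemma~\ref{lem:list}, for some $j$ the projection of $P$ to the $j$th
square is proper in $\lambda_{z^j}$. Its blue end is $z^j$, contradicting
Lemma~\ref{lem:layer}(i).
\qed

\section{Extensions}\label{sect:ext}

To give an extension $X\times Y$ of $X$ is to give a coloring of $Y$ for every
vertex $v$ of $X$. We call it the {\em fiber} over $v$. A fiber is {\em red} or
{\em blue} if all its edges have that color. A {\em lift} of a hinge $P=(R,B)$ of
$X$ is an admissible hinge $\tilde P=(\tilde R,\tilde B)$ that projects to $P$.
The arm $\tilde R$ cannot move in $Y$ over a vertex with blue fiber, and
$\tilde B$ cannot move in $Y$ over a vertex with red fiber.

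Extensions can be combined in two ways. The {\em product} of the extensions
$X\times Y_1,\dots,X\times Y_s$ is $X\times Y_1\times\dots\times Y_s$, where a
$Y_i$-edge has the color of its projection to $X\times Y_i$. Also, an extension
$(X\times Y)\times Y'$ of an extension $X\times Y$ becomes an extension of $X$ if
each $Y$-edge gets the color of its projection to $X\times Y$. In both cases an
admissible hinge projects to an admissible hinge in each of the extensions we
started from.

For Theorem~\ref{thm:apex} we have to exclude large families of hinges with
different apexes. We treat such families according to how the red arms meet the
blue arms.

\subsection{Two extreme intersection patterns}

\begin{lem}\label{lem:none}
Let $P_j=(R_j,B_j)$, $1\le j\le N$, be hinges in $X$ with $R_k\cap B_l=\emptyset$
for all $k\ne l$. Then $X$ has an extension in which no geodesic contains
vertices $v_1,\dots,v_N$ in this order, repetitions allowed, with $v_j$ on a lift
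of $P_j$ for every $j$.
\end{lem}

\proof
We use $X\times W$. The apex of $P_j$ lies on no other hinge of the family. Let
the fiber over it be $\lambda_{b_j}$. Let the fibers over all other vertices of
the red arms be blue, and let the remaining fibers be red. A lift of $P_j$ can
move in $W$ only over the apex of $P_j$, so its projection to $W$ is proper in
$\lambda_{b_j}$. By Lemma~\ref{lem:layer}(ii) the $W$-component of $v_j$ differs
from $b_j$ for every $j$. This contradicts (G2).
\qed

\begin{lem}\label{lem:all}
If every red arm meets every blue arm in a family of hinges, then these hinges
have at most four different apexes.
\end{lem}

\proof
Each coordinate is constant on one arm of each hinge, and there it has the same
value as at the apex. If a coordinate is constant on some red arm and also on
some blue arm, then by the assumption it has the same value at all apexes. So the
apexes are determined by their projections to two sets of coordinates: the set
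$I$ of those constant on every blue arm, and the set $J$ of those constant on
every red arm.

Project to $I$. Each blue arm becomes a single vertex, namely the projection of
its apex. Each red arm becomes a geodesic that starts at the projection of its
own apex and contains the projections of all apexes. If three of these were
different, the middle one on such a geodesic would violate (G1). So there are at
most two projections to $I$, and by symmetry at most two to $J$.
\qed

\subsection{Chains}

The main case is the one between these two extremes.

\begin{defi}
Hinges $P_k=(R_k,B_k)$, $1\le k\le K$, form a {\em chain} if for all $k<l$ we
have
$$C_{kl}:=B_k\cap R_l\ne\emptyset\qquad\mbox{and}\qquad R_k\cap B_l=\emptyset.$$
\end{defi}

So in a chain $B_k$ can meet $R_l$ only if $k\le l$, and for $k=l$ they meet only
in the apex.

For $k<l<m$ we make two comparisons. The {\em blue comparison} is {\em regular}
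if on $B_k$ every vertex of $C_{kl}$ comes strictly before every vertex of
$C_{km}$. It is {\em reversed} if every vertex of $C_{km}$ comes strictly before
every vertex of $C_{kl}$, and it is {\em mixed} otherwise. Similarly, the
{\em red comparison} is regular if on $R_m$ the set $C_{lm}$ comes strictly
before $C_{km}$, reversed if it comes strictly after, and mixed otherwise. A
chain is {\em homogeneous of type} $(\alpha,\beta)$ if all its blue comparisons
have outcome $\alpha$ and all its red comparisons have outcome $\beta$.

We record three observations.
\begin{description}
\item[(C1)] If a comparison is mixed, then no coordinate is constantly $0$ on one
of the two compared sets and constantly $1$ on the other. This is because an arm
changes each coordinate at most once.
\item[(C2)] Suppose that hinges in $X\times Y$ and their projections to $X$ both
form chains. Then a comparison that is regular or reversed in $X$ has the same
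outcome in $X\times Y$. This is because the sets $\tilde C_{kl}=\tilde
B_k\cap\tilde R_l$ project into the sets $C_{kl}$.
\item[(C3)] Reversing the numbering and exchanging the two arms of each hinge
turns a chain of type $(\alpha,\beta)$ into a chain of type $(\beta,\alpha)$.
\end{description}

\begin{prop}\label{prop:chain}
Let $K=8N+1$. For every homogeneous chain $P_1,\dots,P_K$ in a cube $X$ there is
an extension of $X$ in which no lifts $\tilde P_1,\dots,\tilde P_K$ form a
homogeneous chain of the same type.
\end{prop}

By (C3), and by exchanging the two colors in the extension, it is enough to
consider the types with $\alpha$ reversed, the type (regular, regular), and the
types (mixed, regular) and (mixed, mixed). These are the subjects of the next
three lemmas. Where a lemma needs fewer than $K$ hinges, we apply it to an
initial segment of the chain.

\begin{lem}\label{lem:rev}
Let $P_1,\dots,P_{2N+2}$ be a chain in $X$ whose blue comparisons are all
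reversed. Then in some extension of $X$ no lifts of these hinges form a chain.
\end{lem}

\proof
Let $1\le j\le N$ and $k=2j$. On $B_k$ the apex and all sets $C_{kl}$ with
$l\ge k+2$ come strictly before $C_{k,k+1}$. Therefore, from the first vertex of
$C_{k,k+1}$ on, $B_k$ meets no red arm other than $R_{k+1}$. In particular, the
sets $C_{2j,2j+1}$ are pairwise disjoint, and $C_{2j,2j+1}$ meets no red arm
other than $R_{2j+1}$.

We use $X\times W$. Let the fibers over $C_{2j,2j+1}$ be $\lambda_{b_j}$. Let the
fibers over all other vertices of the red arms be blue, and let the remaining
fibers be red.

Suppose some lifts form a chain. For $2\le t\le2N+1$ let $x_t$ be the
$W$-component of a vertex of $\tilde C_{1t}$. These vertices lie on $\tilde B_1$
in decreasing order of $t$. By (G2) there is a $j$ such that, with $k=2j$, we
have $x_k=x_{k+1}=b_j$.

All fibers over $R_k$ are blue. So the red end of $\tilde P_k$ has $W$-component
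$b_j$, and its blue end has $W$-component $\bar b_j$. Let $v\in\tilde C_{k,k+1}$
and let $y$ be its $W$-component. All $W$-edges of $\tilde R_{k+1}$ are red in
$\lambda_{b_j}$, and $x_{k+1}=b_j$, so $d(y,b_j)\le1$. All $W$-edges of
$\tilde B_k$ after $v$ are blue in $\lambda_{b_j}$. Hence $d(\bar b_j,b_j)\le2$,
a contradiction.
\qed

\begin{lem}\label{lem:grid}
Let $P_1,\dots,P_K$, $K=8N+1$, be a chain of type (regular, regular) in $X$. Then
in some extension of $X$ no lifts of these hinges form a chain.
\end{lem}

\proof
The sets $C_{kl}$ are pairwise disjoint. Indeed, let $v\in C_{kl}\cap C_{k'l'}$
with $k\le k'$. Then $v\in C_{kl'}$, so $l=l'$ by the blue comparisons, and then
$k=k'$ by the red ones.

Think of the pairs $(k,l)$, $k<l$, as the cells above the diagonal of a matrix,
with $k$ the row and $l$ the column. The arm $B_k$ visits the cells of row $k$
from left to right. The arm $R_l$ visits the cells of column $l$ from the bottom
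up. We shall draw disjoint routes in this matrix and choose the fibers so that,
along a route, the lifts can move in $W$ only at the corners.

Cut $\{2,\dots,K\}$ into eight consecutive intervals $I_1,\dots,I_8$ of length
$N$. For $1\le j\le N$ define $t_g=t_g(j)$ to be the $j$th smallest element of
$I_g$ if $g\in\{2,3,4,8\}$, and the $j$th largest element of $I_g$ if
$g\in\{1,5,6,7\}$. The three {\em routes of index $j$} consist of the cells on
the following broken lines:
$$\begin{array}{l}
(1,t_2)\to(t_1,t_2)\to(t_1,t_5)\to(1,t_5),\\[2pt]
(1,t_6)\to(t_3,t_6)\to(t_3,K),\\[2pt]
(t_4,K)\to(t_4,t_8)\to(t_7,t_8)\to(t_7,K).
\end{array}$$
The five cells $(t_1,t_2)$, $(t_1,t_5)$, $(t_3,t_6)$, $(t_4,t_8)$, $(t_7,t_8)$
are the {\em corners} of index $j$.

The $3N$ routes are pairwise disjoint. Routes of the same kind are nested. A
route of the first kind uses only rows up to $\max I_1$ and columns up to
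$\max I_5$. One of the second kind uses only rows up to $\max I_3$ and columns
from $\min I_6$ on. One of the third kind uses only rows from $\min I_4$ on.

We use $X\times W$. Let the fibers over $C_{kl}$ be $\lambda_{b_j}$ if $(k,l)$ is
a corner of index $j$. Let them be red if $(k,l)$ is a non-corner cell on a
horizontal segment of a route, and blue for all other cells. Over a vertex in
none of the sets $C_{kl}$, let the fiber be blue if the vertex is on a red arm,
and red otherwise.

The regularity of the comparisons has the following consequences. On the part of
$B_k$ from a vertex of $C_{kl}$ to a vertex of $C_{kl'}$, where $l<l'$, each
vertex either belongs to some $C_{km}$ with $l\le m\le l'$, or lies on no red arm
and has red fiber. On the part of $R_l$ from a vertex of $C_{kl}$ to a vertex of
$C_{k'l}$, where $k'<k$, each vertex either belongs to some $C_{ml}$ with
$k'\le m\le k$, or belongs to no cell and has blue fiber. The same holds, with
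$l'=K$ and $k'=1$ respectively, for the parts running to the ends of the arms.
(The apex can occur on such a part only as its first vertex.)

Suppose some lifts form a chain. Choose a vertex in each $\tilde C_{kl}$, and let
$u_t$ be the $W$-component of the red end of $\tilde P_t$. The fibers over row
$1$ are blue, so the chosen vertex of $\tilde C_{1t}$ also has $W$-component
$u_t$. Hence $u_2,\dots,u_K$ occur in this order on the projection of
$\tilde B_1$ to $W$. By (G2) there is a $j$ with $u_{t_2(j)}=b_j$. Fix this $j$,
and put $h_g=d(u_{t_g},b_j)$. Then
$$0=h_2\le h_3\le h_4\le h_5\le h_6\le h_7.$$

Each straight segment of a route of index $j$ corresponds to a part of a lifted
arm. The part starts or ends at the chosen vertex of each corner of the segment,
and at the end of the arm if the segment is the first or last one of its route.
Such a part can move in $W$ only over the corners of the segment. Its $W$-edges
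therefore all have the same color in $\lambda_{b_j}$, and the distance of the
$W$-component from $b_j$ changes by at most $1$ between its two ends.

The first route joins the red ends of $\tilde P_{t_2}$ and $\tilde P_{t_5}$. The
second joins the red end of $\tilde P_{t_6}$ to the blue end of
$\tilde P_{t_3}$. The third joins the blue ends of $\tilde P_{t_4}$ and
$\tilde P_{t_7}$. The blue end of $\tilde P_{t_g}$ has $W$-component at distance
$12-h_g$ from $b_j$. Counting segments we get
$$h_5\le3,\qquad 12-h_3\le h_6+2,\qquad h_7\le h_4+3.$$
Thus $h_3\le3$ and $h_6\le h_7\le6$, which gives $12\le h_3+h_6+2\le11$. This is
a contradiction.
\qed

\begin{lem}\label{lem:mixed}
Let $P_1,\dots,P_{31}$ be a chain in $X$ of type (mixed, regular) or (mixed,
mixed). Then in some extension of $X$ no lifts of these hinges form a homogeneous
chain of the same type.
\end{lem}

\proof
Take $G$ and $c_1,\dots,c_{25}$ from Theorem~\ref{thm:incr}. Let
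$f_0,\dots,f_5$ be the all-blue coloring of $G$, let $f_t=c_{t-5}$ for
$6\le t\le30$, and let $f_{31}=c_{25}$. This sequence is increasing. For a vertex
$v$ of $X$ let $\theta(v)$ be the largest $k$ with $v\in B_k$, and let
$\theta(v)=0$ if there is no such $k$. We use $X\times G$, with fiber
$f_{\theta(v)}$ over $v$.

We have $\theta\ge t$ on $B_t$ and $\theta\le t$ on $R_t$. Hence any lift of
$P_t$ projects to a hinge of $G$ that is proper in $f_t$. Suppose some lifts form
a homogeneous chain of the same type, and let $u_t$ be the $G$-component of the
red end of $\tilde P_t$. We show that $u_6=\dots=u_{30}$. This contradicts
Theorem~\ref{thm:incr}, as $\bar u_6$ is then the blue end of a proper hinge in
each of $c_1,\dots,c_{25}$. We use two facts.
\begin{description}
\item[(a)] If a final segment of $R_t$ avoids $B_6,\dots,B_{31}$, then its fibers
are blue. So every vertex of $\tilde R_t$ over this segment has $G$-component
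$u_t$.
\item[(b)] If the $G$-component is constant on $\tilde C_{1t}$ and also on
$\tilde C_{1t'}$, then the two constants are equal. This follows from (C1), since
the blue comparisons of the lifts are mixed.
\end{description}

\noindent{\em Case 1: the red comparisons are regular.}
Let $t\ge6$. On $R_t$ the apex and the sets $C_{kt}$ with $2\le k<t$ come strictly
before $C_{1t}$. So the final segment of $R_t$ starting at the first vertex of
$C_{1t}$ meets no blue arm other than $B_1$. By (a) the $G$-component on
$\tilde C_{1t}$ is constantly $u_t$. By (b) all these $u_t$ are equal.

\medskip
\noindent{\em Case 2: the red comparisons are mixed.}
The apexes of $P_3$ and $P_4$ are different, since $R_3\cap B_4=\emptyset$. Let
$\xi$ be a coordinate of $X$ in which they differ. We may assume that $\xi=0$ at
the apex of $P_3$ and $\xi=1$ at the apex of $P_4$.

Each hinge has an arm on which $\xi$ is constant. Consider the indices
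$2\le t\le30$. All red arms $R_t$ on which $\xi$ is constant give the same value,
by (C1) applied to the sets $C_{1t}$. The same is true for the blue arms, by (C1)
applied to the sets $C_{t,31}$. So $\xi$ is constant on the red arm of one of
$P_3,P_4$ and on the blue arm of the other. As $B_3$ meets $R_4$, we must have
$\xi=0$ on $R_3$ and $\xi=1$ on $B_4$. For $4<t\le30$ the arm $R_t$ meets $B_4$,
so $\xi$ is not constantly $0$ on it. Therefore $\xi=1$ on $B_t$. In the same way
$\xi=0$ on $R_2$, because $B_2$ meets $R_3$.

The arms $R_2$ and $R_5$ avoid $B_6,\dots,B_{31}$. By (a) and (b), all vertices
of $\tilde R_2$ and $\tilde R_5$ have $G$-component $u_2$. We have $\xi=1$ on
$\tilde C_{45}$, so by (C1) there is a vertex $v'\in\tilde C_{25}$ with $\xi=1$.

Now let $6\le t\le30$. We have $\xi=0$ on $\tilde C_{23}$, so by (C1) there is a
vertex $v\in\tilde C_{2t}$ with $\xi=0$. The arm $R_t$ starts with $\xi=1$, so
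its vertices with $\xi=0$ form a final segment. This segment avoids
$B_6,\dots,B_{30}$, where $\xi=1$, and it avoids $B_{31}$ by the definition of a
chain. By (a) the $G$-component of $v$ is $u_t$.

On the other hand, $\tilde B_2$ starts with $\xi=0$, so on this geodesic $v$ lies
between the apex and $v'$. The apex and $v'$ both have $G$-component $u_2$, and
hence so does $v$. Thus $u_t=u_2$.
\qed

This completes the proof of Proposition~\ref{prop:chain}.

\subsection{Bounding the number of apexes}

\noindent{\bf Theorem~\ref{thm:apex}} (restated)
{\em There is a constant $r$ such that every cube $Z$ has an extension
$Z\times Y$ in which, for every geodesic $\Gamma$, the apexes of the admissible
hinges meeting $\Gamma$ have at most $r$ different $Z$-components.}

\medskip
\proof
Let $X_0=Z$. For $s=0,1,2$ let $X_{s+1}$ be the product of the extensions of
$X_s$ given by Proposition~\ref{prop:chain}, one for each homogeneous chain of
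length $K$ in $X_s$. Let $X_4$ be the product of the extensions of $X_3$ given by
Lemma~\ref{lem:none}, one for each sequence of $N$ hinges in $X_3$ that satisfies
the assumption of that lemma. (An empty product leaves the cube unchanged.) Our
extension of $Z$ is $X_4$. We refer to the projection to $X_s$ as {\em level
$s$}.

By Ramsey's theorem there is a $K'\ge K$ such that any partition of the triples
of a $K'$-set into $9^4$ classes has a homogeneous $K$-set. There is also an $r$
such that any partition of the pairs of an $r$-set into $16$ classes has a
homogeneous $K'$-set. Neither number depends on $Z$.

Suppose that a geodesic $\Gamma$ of $X_4$ meets $r$ admissible hinges whose
apexes are different at level $0$. Choose a vertex of $\Gamma$ on each of them,
and number the hinges in the order of these vertices along $\Gamma$. Classify the
pairs $k<l$ according to which of the sets $B_k\cap R_l$ and $R_k\cap B_l$ are
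empty at level $0$, and which are empty at level $3$. Keep $K'$ hinges whose
pairs are all in the same class.

If both sets are empty at level $3$, then the first $N$ of these hinges
contradict the choice of $X_4$. So, reversing the numbering if necessary, we may
assume that $B_k\cap R_l\ne\emptyset$ at level $3$ for all $k<l$. The same then
holds at the lower levels. There are more than four different apexes at level
$0$, so Lemma~\ref{lem:all} shows that $R_k\cap B_l=\emptyset$ at level $0$ for
all $k<l$. The same then holds at the higher levels. Hence the hinges form a
chain at each of the levels $0,1,2,3$.

Classify the triples by the outcomes of their two comparisons at these four
levels. We obtain $K$ hinges that form a homogeneous chain at each level $s\le3$,
say of type $\tau_s$.

We claim that $\tau_{s+1}\ne\tau_s$ for $s=0,1,2$. Let $X'$ be the extension of
$X_s$ that was chosen for our chain at level $s$. It is one of the extensions
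whose product is $X_{s+1}$. The projections of our hinges to $X'$ are lifts of
the hinges at level $s$. They form a chain, because the hinges do so both at
level $s$ and at level $s+1$. If $\tau_{s+1}=\tau_s$, then by (C2) this chain is
also homogeneous of type $\tau_s$. That contradicts the choice of $X'$.

By (C2), each of the three steps from $\tau_0$ to $\tau_3$ must therefore change
a mixed entry to a regular or reversed one, which then never changes again. But
a type has only two entries. This contradiction proves the theorem.
\qed

\section{The counterexamples}\label{sect:counter}

\noindent{\bf Proof of Theorem~\ref{thm:B}.}
Take $r$ from Theorem~\ref{thm:apex}, and take $Z$ from Lemma~\ref{lem:list} for
this $r$. Let $Z\times Y$ be the extension given by Theorem~\ref{thm:apex}. For a
vertex $v$ let $L(v)$ be the set of $Z$-components of the apexes of the
admissible hinges containing $v$. The union of these lists along any geodesic has
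at most $r$ elements. Keep the colors of the $Y$-edges, and color the $Z$-edges
by Lemma~\ref{lem:list}.

Suppose that this coloring has a proper hinge $P$, and let $z$ be the
$Z$-component of its apex. As $P$ is admissible, $z\in L(v)$ for every vertex $v$
of $P$. By Lemma~\ref{lem:list}, for some $j$ the projection of $P$ to the $j$th
square is proper in $\lambda_{z^j}$. Its apex is $z^j$, contradicting
Lemma~\ref{lem:layer}(i). So every antipodal geodesic of $Z\times Y$ changes
color at least twice.

To obtain any larger dimension, multiply $Z\times Y$ by another cube. Give the
edges in the old directions the colors of their projections, and color the other
edges arbitrarily. A proper hinge would project to a proper hinge of $Z\times Y$.
\qed

\noindent{\bf Proof of Theorem~\ref{thm:A}.}
This is the argument of Leader and Long \cite{LL}. Color the facet
$Q_n\times\{0\}$ of $Q_{n+1}$ as in Theorem~\ref{thm:B}, and extend this to an
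antipodal coloring. Suppose that there is a monochromatic antipodal geodesic. It
goes from some $(x,0)$ to some $(y,0)$, steps to $(y,1)$, and goes on to
$(\bar x,1)$. The antipodal image of its last part is a geodesic of the other
color from $(\bar y,0)$ to $(x,0)$. Together with the first part, this gives an
antipodal geodesic of the facet with at most one color change, a contradiction.
\qed

\noindent{\bf Proof of Theorem~\ref{thm:eps}.}
Fix an $m$ such that $Q_m$ and $Q_{m+1}$ both have colorings as in
Theorem~\ref{thm:A}. Neither coloring has an antipodal geodesic with at most one
color change. Indeed, the second monochromatic part of such a geodesic, followed
by the antipodal image of the first, would be a monochromatic antipodal geodesic.

For large $n$ the cube $Q_n$ is a product of copies of $Q_m$ and $Q_{m+1}$, and
the number of factors is at least $n/(m+1)$. Give every edge the color of its
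projection to the factor in which it moves. This coloring is antipodal. A path
with at most one color change projects to a walk with at most one color change in
each factor. If the path is a geodesic, then it must leave some coordinate of
each factor unchanged. If the path is antipodal, then each of its projections is
longer than the dimension of the factor. So (i) and (ii) hold with
$\varepsilon=1/(m+1)$.
\qed

\section{Further remarks}

\subsection{The dimension}

Our counterexamples are very large. The constant $r$ is a Ramsey number, and each
of the four extensions in the proof of Theorem~\ref{thm:apex} increases the
dimension at least exponentially. We have made no attempt to optimize the
constants. By \cite{KPSS}, the smallest counterexample to Conjecture~A has
dimension at least $9$, and it would be interesting to find one of moderate size.

\subsection{More color changes and arbitrary paths}

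Let $g(n)$ be the least number such that every coloring of $Q_n$ has an antipodal
geodesic with at most $g(n)$ color changes. Theorem~\ref{thm:B} and Hollom's
bound \cite{Hol} give
$$2\le g(n)\le\left(\frac{\pi}{2}+o(1)\right)\sqrt n$$
for large $n$. We do not know whether $g$ is bounded.

Our construction does not settle the conjecture of Feder and Subi, where the path
need not be a geodesic. The proofs above rely throughout on each coordinate being
changed only once. Theorem~\ref{thm:eps} shows, however, that if their conjecture
is true, then the paths it provides are sometimes longer than a geodesic by a
constant factor. The same holds unconditionally for the monochromatic paths in
the theorem of Wu and Yang.

\end{document}
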